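\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle_X}
\newcommand{\CLO}{C_{\mathrm{LO}}}

\title{The third-order term for $N$-marginal optimal transport with Coulomb and Riesz costs, and the Lieb-Oxford conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textit{Abstract:} The $N$-marginal optimal transport problem on $\R^d$ with cost $\sum_{i\ne j}|x_i-x_j|^{-s}$, $0<s<d$, has a known two-term expansion as $N\to\infty$. We find the exact order of the third term for the uniform marginal on a cube, or on any polyhedron that tiles space periodically. For all $d\ge2$ and $0<s<d$, this term lies between two positive multiples of $N^{1+(s-1)/d}$ in the grand-canonical problem. The same holds at fixed $N$ when $s<d-1$, which includes the Coulomb cost in $\R^3$. Thus the classical Uniform Electron Gas has a finite and strictly positive surface energy. No crystallization hypothesis is used. We also prove that the conjectured equality of the Lieb-Oxford and Uniform Electron Gas constants would force an explicit gap in the diffraction spectrum of Jellium ground states.

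\section{Introduction}

\subsection{The third-order asymptotics}
Fix $d\ge2$ and $0<s<d$. Write $w(x)=|x|^{-s}$ and $I(\mu)=\iint w(x-y)\,d\mu(x)d\mu(y)$. For a probability measure $\mu$ on $\R^d$, the exchange-correlation energy of strictly correlated particles is
\[
E_N^{\mathrm{xc}}(\mu):=\inf_\gamma\int\sum_{1\le i\ne j\le N}w(x_i-x_j)\,d\gamma-N^2I(\mu),
\]
where $\gamma$ runs over the probability measures on $(\R^d)^N$ with all marginals equal to $\mu$. In the grand-canonical version $E^{\mathrm{xc}}_{\mathrm{GC},N}(\mu)\le E_N^{\mathrm{xc}}(\mu)$, the number of points is random and only their intensity $N\mu$ is prescribed. Cotar and Petrache \cite[Thm.~1.1]{CP} proved that there is $C(s,d)>0$ such that, if $\mu$ has a density $\rho\in L^{1+s/d}$, then
\begin{equation}\label{second}
\lim_{N\to\infty}\frac{E_N^{\mathrm{xc}}(\mu)}{N^{1+s/d}}=\lim_{N\to\infty}\frac{E_{\mathrm{GC},N}^{\mathrm{xc}}(\mu)}{N^{1+s/d}}=-C(s,d)\int\rho^{1+s/d}.
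\end{equation}
The second limit is over real $N$. The case $s=1$, $d=3$ is due to Lewin, Lieb and Seiringer \cite{LLS18}.

We study the next term for the Uniform Electron Gas, that is, for $\rho=1_\Omega$ with $|\Omega|=1$. Set
\[
R_N:=E_N^{\mathrm{xc}}(1_\Omega)+C(s,d)N^{1+s/d},\qquad R_N^{\mathrm{GC}}:=E_{\mathrm{GC},N}^{\mathrm{xc}}(1_\Omega)+C(s,d)N^{1+s/d}.
\]
For the Coulomb cost and the unit cube of $\R^3$, our first result says that
\[
cN\le E_N^{\mathrm{xc}}(1_\Omega)+C(1,3)N^{4/3}\le KN\qquad\text{for all }N\ge2,
\]
with $c>0$, although neither $C(1,3)$ nor the optimal arrangement of the points is known.

\subsection{Link to previous related works}
\textbf{Remainder estimates.} The small oscillations theorem of \cite{CP} gives $R_N^{\mathrm{GC}}=O(N^{1+s/d}/\log N)$ for boxes. For $s=1$, $d=3$, the Graf-Schenker inequality \cite{GS} gives an upper bound of surface order for tetrahedra, and power-law errors for slowly varying densities \cite{LLS18,LLS20}. For Coulomb Jellium, where the marginal is not constrained, Armstrong and Serfaty \cite{AS} obtained errors of at most surface order. A surface term appears in the numerical study of uniform droplets in \cite{RSG}. We know of no earlier proof, in any dimension $d\ge3$, that such a term is present.

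\textbf{The Lieb-Oxford conjecture.} Let $\CLO<\infty$ be the best constant in the inequality
\begin{equation}\label{LO}
E_N^{\mathrm{xc}}(\mu)\ge-\CLO N^{1+s/d}\int\rho^{1+s/d}
\end{equation}
for all $N$ and $\mu$, see \cite{LO,LNP}. By \eqref{second}, $\CLO\ge C(s,d)$. Equality was conjectured in \cite{OC,RPCP}, and the question is discussed in \cite{CP,LLS18}. For $s=1$, $d=3$, a recent result of P\'alsson \cite{Pal} gives $1.4442\le\frac12C(1,3)\le\frac12\CLO<1.4508$. The factor $\frac12$ appears because we sum over ordered pairs.

\subsection{Range of validity and open problems}
We determine the order and the sign of the third term, but we do not prove that $N^{-1-(s-1)/d}R_N$ converges. The bound on its size holds for a large class of domains. Its positivity is proved only for tiles, except in the dimensions of Remark \ref{special}. For $d-1\le s<d$ our upper bound is grand-canonical only. We do not decide the Lieb-Oxford conjecture. We show that a proof of it would have to establish a strong form of order for Jellium.

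\subsection{Main results}
We use $\hat f(k)=\int e^{-ik\cdot x}f(x)\,dx$. Call a bounded Lipschitz domain $\Omega$ \emph{admissible} if
\begin{equation}\label{decay}
\int_{\mathbb S^{d-1}}|\widehat{1_\Omega}(t\theta)|^2\,d\theta\le C_\Omega\, t^{-d-1}\qquad\text{for all }t>0.
\end{equation}
Convex bodies and smooth domains satisfy \eqref{decay} by \cite{BHI}. Hence so do polyhedra, which are finite unions of simplices.

\begin{theorem}[Exact order of the third term]\label{main}
Let $d\ge2$, $0<s<d$, and let $\Omega$ be admissible with $|\Omega|=1$. There are $c,K>0$, depending only on $s,d,\Omega$, with the following properties.
\begin{itemize}
\item[(a)] For all $N\ge2$ we have $|R_N^{\mathrm{GC}}|\le KN^{1+(s-1)/d}$. If $s<d-1$, then also $|R_N|\le KN^{1+(s-1)/d}$.
\item[(b)] If $\R^d$ has a periodic tiling by congruent copies of $\Omega$, then for all $N\ge2$
\[
R_N\ge R_N^{\mathrm{GC}}\ge c\,N^{1+(s-1)/d}.
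\]
\item[(c)] If $s=1$ and $d=3$, then $\limsup_{N\to\infty}R_N^{\mathrm{GC}}/N\le\frac14|\partial\Omega|$.
\end{itemize}
\end{theorem}

The other results concern the periodic Jellium energy. Let $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $\alpha=(d-s)/2$. For a constant $a=a(s,d)>0$,
\[
w=a\int_0^\infty t^{\alpha-1}p_t\,dt,\qquad \hat w(k)=a\Gamma(\alpha)|k|^{s-d}.
\]
Let $X\subset\R^d$ be invariant under a lattice $\Lambda$, with points $x_1,\dots,x_n$ in a fundamental cell. Suppose that $X$ has density one, so that the cell has volume $|\Lambda|=n$. Define
\[
\av f:=\frac1n\sum_{i=1}^n\sum_{y\in X\setminus\{x_i\}}f(x_i-y)-\int f,\qquad W(X):=a\int_0^\infty t^{\alpha-1}\av{p_t}\,dt.
\]
Then $W(X)$ is the Jellium energy per point, and $\inf_XW(X)=-C(s,d)$ by Corollary \ref{inf} below. The diffraction intensities of $X$ are
\[
S(k):=\Big|\frac1n\sum_{j=1}^ne^{-ik\cdot x_j}\Big|^2,\qquad k\ne0,\quad k\cdot\Lambda\subset2\pi\mathbb Z.
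\]
Sums involving $S$ always run over these nonzero vectors.

\begin{theorem}[The Lieb-Oxford conjecture forces a spectral gap]\label{gap}
Let $p=1+s/d$, and let $k_*$ be the value of $|k|$ at which $\hat w(k)=\frac12p(p-1)\CLO$. For each $0<k'<k_*$ there is $c>0$ such that every periodic $X$ of density one satisfies
\begin{equation}\label{gapineq}
W(X)+\CLO\ge c\sum_{|k|\le k'}\hat w(k)S(k).
\end{equation}
Consequently, if $\CLO=C(s,d)$, the sum tends to zero along every minimizing sequence for $W$, and every periodic minimizer has $S(k)=0$ for $0<|k|<k_*$.
\end{theorem}

Configurations with such a gap are called \emph{stealthy} \cite{TZS}. For $s=1$, $d=3$, we have $k_*^2=18\pi/\CLO$, so $k_*>4.41$. The body-centred cubic lattice, whose first peak is at $|k|\approx7.05$, is consistent with the conjecture. A ground state with a peak below $k_*$, however weak, would disprove it.

The tool behind Theorem \ref{main}(b) is the following inequality. Its leading constant is the exact, unknown, ground state energy.

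\begin{proposition}[Every close pair costs energy]\label{stab}
There is $r=r(s,d)>0$ such that every periodic $X$ of density one satisfies
\[
W(X)\ge-C(s,d)+\Pi_r(X),\qquad \Pi_r(X):=\frac1n\sum_{i=1}^n\#\{y\in X:0<|x_i-y|\le r\}.
\]
\end{proposition}

\subsection{Strategy of the proof}
\textbf{Lower bound.} We fill the tiles with independent copies of a transport plan. Points on opposite sides of a wall do not avoid each other, so the number of close pairs is proportional to the area of the walls. Proposition \ref{stab} converts this number into energy.

\textbf{Upper bound.} We cut the domain out of a randomly rotated and translated periodic minimizer. Averaging over rigid motions is an idea of \cite{GS}. For general $s$ and $\Omega$ the error kernel need not be positive definite, and we control it by proving that minimizers have little energy at low frequencies. To fix the number of points we add a dilute fluid that depends on the configuration. This is a variant of the boundary fluid of \cite{LLS19}.

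\textbf{The gap.} If the random translation is not uniform, the marginal inherits the density waves of $X$. At low frequency these waves lower the energy by more than \eqref{LO} allows for.

\subsubsection{Plan of the paper}
Section \ref{prelim} links finite and periodic configurations. Theorem \ref{main} is proved in Sections \ref{lower} and \ref{upper}, and Theorem \ref{gap} in Section \ref{secgap}. Appendix \ref{app} contains the estimates on periodic minimizers, including the proof of Proposition \ref{stab}.

\section{Preliminaries and notation}\label{prelim}
Put $e:=-C(s,d)$. We identify a configuration with its counting measure. Let $w=w_0+w_1$, where $w_0=a\int_0^1t^{\alpha-1}p_t\,dt$. The function $w_0$ is integrable with Gaussian decay, $w_1$ is bounded, and
\begin{equation}\label{w1}
|\nabla^j\hat w_1(k)|\le C_j|k|^{s-d-j}\exp(-|k|^2/2).
\end{equation}

For a finite point process $P$ with intensity $\rho$, let
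\[
\cE(P):=\E\sum_{i\ne j}w(x_i-x_j)-I(\rho),
\]
and let $\cE(\rho)$ be the infimum over all such $P$. By scaling,
\begin{equation}\label{scale}
R_N^{\mathrm{GC}}=L^s\big(\cE(1_{L\Omega})-e|L\Omega|\big),\qquad L=N^{1/d}.
\end{equation}
Superposing independent processes gives $\cE(\rho+\rho')\le\cE(\rho)+\cE(\rho')$, and the Poisson process gives $\cE(\rho)\le0$. For a box $B$ we have $\cE(1_{jB})\le j^d\cE(1_B)$ for all integers $j\ge1$, so \eqref{second} yields
\begin{equation}\label{box}
\cE(1_B)\ge e|B|.
\end{equation}

Let $X$ be periodic of density one. Poisson summation gives
\begin{equation}\label{poisson}
\av f=\sum_k\hat f(k)S(k)-f(0)
\end{equation}
whenever $f$ is continuous, decays exponentially, and has $\hat f\ge0$ or $\hat f=O(|k|^{-d-1})$. In particular
\begin{equation}\label{ewald}
W(X)=\av{w_0}+\sum_k\hat w_1(k)S(k)-w_1(0).
\end{equation}
The periodic kernel
\[
G(x):=a\int_0^\infty t^{\alpha-1}\Big(\sum_{z\in\Lambda}p_t(x+z)-|\Lambda|^{-1}\Big)dt
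\]
has mean zero and is bounded below. The difference $G-w$ is continuous near the origin. If $\xi$ is its value there, then
\begin{equation}\label{torus}
nW(X)=\sum_{i\ne j}G(x_i-x_j)+n\xi.
\end{equation}
We use \eqref{torus} to define $W$ at any density $\lambda=n/|\Lambda|$. Then $W(X)=\lambda^{s/d}W(\lambda^{1/d}X)$. The kernel of $j\Lambda$ is $G_j=j^{-s}G(\cdot/j)$. Hence $G_j-w\to0$ locally uniformly and $\inf G_j\to0$ as $j\to\infty$.

\begin{lemma}[From periodic to finite configurations]\label{cut}
Let $X$ have density one, and let $\pi$ be a probability measure on $\R^d/\Lambda$ such that $\rho=\pi*X$ is continuous. Let $\chi\in C_c^\infty((0,1)^d;[0,1])$ and $\chi_L=\chi(\cdot/L)$. Define $P_L$ by translating $X$ by a random vector of law $\pi$, and then keeping each point $x$ independently with probability $\chi_L(x)$. Then $P_L$ has intensity $\chi_L\rho$, and
\[
\lim_{L\to\infty}L^{-d}\cE(P_L)=\Big(W(X)-\sum_k\hat w|\hat\pi|^2S\Big)\int\chi^2.
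\]
\end{lemma}
\begin{proof}
Let $X'$ be the random translate and $\rho_2$ its pair intensity. Then $\cE(P_L)$ is the integral of $\chi_L(x)\chi_L(y)w(x-y)$ against $\rho_2-\rho\otimes\rho$.

In the part coming from $w_0$, we may replace $\chi_L(y)$ by $\chi_L(x)$ with an error $O(L^{d-1})$. By periodicity, this part divided by $L^d$ tends to $(\av{w_0}-\sum\hat w_0|\hat\pi|^2S)\int\chi^2$.

With $\zeta=X'-\rho$, the part coming from $w_1$ is
\[
(2\pi)^{-d}\,\E\int\hat w_1|\widehat{\chi_L\zeta}|^2-w_1(0)\int\chi_L^2\rho.
\]
The Fourier coefficients of $\zeta$ satisfy $c_0=0$, $|c_k|\le2$ and $\E|c_k|^2=(1-|\hat\pi(k)|^2)S(k)$. Moreover $\widehat{\chi_L\zeta}(q)=\sum_kc_kL^d\hat\chi(L(q-k))$. By \eqref{w1} and the rapid decay of $\hat\chi$, this part divided by $L^d$ tends to $(\sum\hat w_1(1-|\hat\pi|^2)S-w_1(0))\int\chi^2$. We conclude by \eqref{ewald}.
\end{proof}

\begin{lemma}[From finite to periodic configurations]\label{tile}
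Consider a $\Lambda$-periodic tiling by congruent copies of a bounded set $A$, and a process $P$ with intensity $1_A$ and finite energy. Place independent copies of $P$ in the $J_j$ tiles of $\R^d/j\Lambda$. Let $X_j$ be the resulting periodic configuration, with $n_j$ points per cell. Then
\[
\lim_{j\to\infty}J_j^{-1}\E[n_jW(X_j)]=\cE(P).
\]
\end{lemma}
\begin{proof}
Use \eqref{torus}. Different tiles are independent and $G_j$ has mean zero. So the pairs with first point in a tile $A'$ and second point elsewhere contribute $-\iint_{A'\times A'}G_j(x-y)$ on average. Each tile therefore contributes the energy of a copy of $P$ with $w$ replaced by $G_j$, plus $|A|j^{-s}\xi$. Since $A$ is bounded and the energy is finite, the number of points of $P$ has a finite second moment. The claim follows from $G_j-w\to0$.
\end{proof}

\begin{corollary}\label{inf}
The infimum of $W$ over periodic configurations of density one equals $e$.
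\end{corollary}
\begin{proof}
Take $\pi$ uniform in Lemma \ref{cut} and let $Q=(0,L)^d$. Then $\cE(1_Q)\le\cE(\chi_L)+\cE(1_Q-\chi_L)\le\cE(P_L)$. Thus $e\le W(X)\int\chi^2$, and we let $\int\chi^2\to1$. Conversely, apply Lemma \ref{tile} to a nearly optimal plan with exactly $N$ points on a cube of volume $N$, and use \eqref{second}.
\end{proof}

Equalities of this type go back to \cite{CP2,LLS19}. For $X$ of density one, set
\[
\nu:=X-1,\qquad u_t:=p_t*\nu,\qquad h:=a\int_0^\infty t^{\alpha-1}u_t\,dt=\sum_{j=1}^nG(\cdot-x_j).
\]
The next statement is proved in Appendix \ref{app}.

\begin{proposition}\label{good}
There are $r,C>0$, depending only on $s,d$, such that for every $\varepsilon>0$ some periodic $X$ of density one has $W(X)\le e+\varepsilon$, has all its points at mutual distance greater than $r$, and satisfies
\[
|p_1*h|\le C,\qquad|\nabla u_t|\le Ct^{-\alpha-1/2}\quad\text{for }t\ge1.
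\]
\end{proposition}

\section{Optimal lower bound for tiles}\label{lower}
\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $A=L\Omega$ with $L\ge1$. Let $P$ and $X_j$ be as in Lemma \ref{tile}. The density $\lambda_j=n_j/(J_j|A|)$ tends to $1$ in $L^2$. For a tile $A'$, let $Z_{A'}$ count the pairs $x,y\in X_j$ with $x\in A'$, $y\notin A'$ and $|x-y|\le r/2$. Proposition \ref{stab}, applied to $\lambda_j^{1/d}X_j$, gives
\[
n_jW(X_j)\ge e\,J_j|A|\lambda_j^{1+s/d}+\tfrac12\,1_{\{1/2\le\lambda_j\le2\}}\sum_{A'}Z_{A'}.
\]
For large $j$, nearby tiles carry independent processes, so
\[
\E Z_{A'}=\int_{|z|\le r/2}|A\setminus(A+z)|\,dz.
\]
The variables $Z_{A'}$ then have only finitely many different laws, and so they are uniformly integrable. Take expectations, divide by $J_j$ and let $j\to\infty$. We obtain
\begin{equation}\label{lb}
\cE(P)\ge e|A|+\frac12\int_{|z|\le r/2}|A\setminus(A+z)|\,dz.
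\end{equation}
If $m$ is the least integer with $m|z|>\operatorname{diam}A$, then $|A|=|A\setminus(A+mz)|\le m|A\setminus(A+z)|$. Hence
\begin{equation}\label{shift}
|A\setminus(A+z)|\ge\frac{|A||z|}{\operatorname{diam}A+|z|}.
\end{equation}
So the integral in \eqref{lb} is at least $cL^{d-1}$, and \eqref{scale} finishes the proof.
\end{proof}

\begin{remark}\label{special}
\textup{Suppose that for a lattice $\Lambda$ of density one and each $t>0$ there is a Schwartz function $f_t\le p_t$ with $\hat f_t\ge0$ and $\hat f_t(0)-f_t(0)=\sum_{z\in\Lambda\setminus\{0\}}p_t(z)$. This holds for $d=8,24$ \cite{CKMRV}, and sharp Gaussian minorants have been announced for $d=2$ \cite{OAI}. Then $\liminf N^{-1-(s-1)/d}R_N^{\mathrm{GC}}>0$ without the tiling hypothesis. Indeed, by positive definiteness, the energy of $P$ for the kernel $p_t$ is at least}
\[
-f_t(0)|A|-\iint_{A\times A}(p_t-f_t)(x-y)=|A|\langle p_t\rangle_\Lambda+\int(p_t-f_t)(z)\,|A\setminus(A+z)|\,dz.
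\]
\textup{Poisson summation shows that $f_t\ne p_t$. Integrate in $t$ and use $W(\Lambda)\ge e$, \eqref{shift} and Fatou's lemma.}
\end{remark}

\section{Optimal upper bound}\label{upper}
Throughout this section $L\ge1$, and $X$ is given by Proposition \ref{good} with $\varepsilon=L^{-2}$. Constants do not depend on $L$. By separation and \eqref{poisson}, $\sum_k\exp(-t|k|^2)S(k)\le Ct^{-d/2}$ for $t\le1$. Summing over dyadic shells gives
\begin{equation}\label{high}
\sum_k(1+|k|)^{-d-1}S(k)\le C.
\end{equation}
For a bounded set $A$ of positive measure, let $Y_A=O(X+z)\cap A$. Here $z\in\R^d/\Lambda$ and the rotation $O$ are uniform and independent. This process has intensity $1_A$, and
\begin{equation}\label{cov}
\cE(1_A)\le\cE(Y_A)=|A|\av{wg_A},\qquad g_A(x):=\frac1{|A|}\int|A\cap(A+Ox)|\,dO.
\end{equation}

\subsection{The energy at low frequencies}
\begin{lemma}\label{low}
We have
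\[
\sum_{|k|\le1}\frac{|k|^{s-d}}{1+L|k|}\,S(k)\le\frac CL.
\]
\end{lemma}
\begin{proof}
\textbf{Case $s\le d-1$.} Parseval's identity for the bounded function $p_1*h$ gives
\begin{equation}\label{pars}
\sum_{|k|\le1}|k|^{2s-2d}S(k)\le C.
\end{equation}
This suffices, because $|k|^{s-d-1}\le|k|^{2s-2d}$ for $|k|\le1$.

\textbf{Case $s>d-1$.} Here $s>1$. Let $B$ be a random box whose side lengths are independent, with density $L^{-2}b\exp(-b/L)$ on $b>0$. Averaging $(1-|x_i|/b)_+$ in each coordinate, we find
\[
g(x):=\E g_B(x)=\int\exp(-\|Ox\|_1/L)\,dO.
\]
By \eqref{box} and \eqref{cov}, $\av{wg}\ge e$. Fix a unit vector $\theta$. Then
\[
v(x):=w(x)(1-g(x))=\int\!\!\int_0^{\|O\theta\|_1/L}|x|^{1-s}\exp(-\tau|x|)\,d\tau\,dO,
\]
where $1\le\|O\theta\|_1\le\sqrt d$. Both $v$ and $wg$ are completely monotone functions of $|x|^2$ that vanish at infinity. By Bernstein's theorem, $v=\int p_t\,d\sigma(t)$ and $wg=\int p_t\,d\sigma'(t)$ for positive measures with $\sigma+\sigma'=at^{\alpha-1}dt$. Therefore
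\[
\int\av{p_t}\,d\sigma(t)=W(X)-\av{wg}\le L^{-2}.
\]
For $t<1$ we use $\av{p_t}\ge-1$, and for $t\ge1$ we use \eqref{poisson}. Note that
\[
\sigma((0,1))+\int_{[1,\infty)}p_t(0)\,d\sigma(t)\le C\int_{|x|\le1}v\le C/L.
\]
Together with \eqref{high}, this gives $\sum_{|k|\le1}\hat v(k)S(k)\le C/L$.

The Fourier transform of $|x|^{1-s}\exp(-\tau|x|)$ is the convolution of $c|k|^{s-1-d}$ with the Poisson kernel of width $\tau$. It is therefore at least $c(\tau+|k|)^{s-1-d}$. Integrating over $0<\tau<\min(|k|,1/L)$ yields $\hat v(k)\ge c|k|^{s-d}/(1+L|k|)$.
\end{proof}

\subsection{The grand-canonical problem}
\begin{proof}[Proof of the first part of Theorem \ref{main}(a)]
Let $A=L\Omega$ and $m_L=(2\pi)^{-d}\hat g_A$. This is a radial probability density, and \eqref{decay} gives
\begin{equation}\label{mL}
m_L(q)\le CL^d(1+L|q|)^{-d-1}.
\end{equation}
Hence $0\le1-g_A(x)=\int(1-\cos q\cdot x)m_L(q)\,dq\le C|x|/L$. By \eqref{poisson} and \eqref{ewald},
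\begin{equation}\label{diff}
\av{wg_A}-W(X)=-\av{w_0(1-g_A)}+\sum_k(\hat w_1*m_L-\hat w_1)(k)S(k).
\end{equation}
The first term is at most $\int w_0(1-g_A)\le C/L$. For the second, we claim that
\begin{equation}\label{mult}
(\hat w_1*m_L-\hat w_1)(k)\le
\begin{cases}
C|k|^{s-d}/(1+L|k|),&|k|\le1,\\
C|k|^{-d-1}/L,&|k|>1.
\end{cases}
\end{equation}
For $|k|\le1/L$ this follows from $\hat w*m_L\le CL^{d-s}$. For $|k|>1/L$, write the left side as $\int(\hat w_1(k-q)-\hat w_1(k))m_L(q)\,dq$ and split the integral in two.
\begin{itemize}
\item On $|q|\le|k|/2$, the linear Taylor term integrates to zero and $\int|q|^2m_L\le C|k|/L$. By \eqref{w1}, this region contributes at most $CL^{-1}|k|^{s-d-1}\exp(-|k|^2/8)$.
\item The region $|q|>|k|/2$ contributes at most $CL^{-1}\int_{|q|>|k|/2}\hat w_1(k-q)|q|^{-d-1}dq$. This is at most $CL^{-1}|k|^{s-d-1}$ because $\hat w_1\le\hat w$. It is also at most $CL^{-1}|k|^{-d-1}$ because $\hat w_1\in L^1$.
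\end{itemize}
This proves \eqref{mult}. Lemma \ref{low} and \eqref{high} now give
\begin{equation}\label{ub}
\cE(1_A)\le\cE(Y_A)\le e|A|+CL^{d-1}.
\end{equation}

We only used that $\Omega$ is bounded and satisfies \eqref{decay}. So \eqref{ub} also applies to $Q\setminus\Omega$, where $Q$ is a larger cube. By \eqref{box} and subadditivity,
\[
\cE(1_{L\Omega})\ge e|LQ|-\cE(1_{L(Q\setminus\Omega)})\ge e|L\Omega|-CL^{d-1}.
\]
We conclude by \eqref{scale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Fix $\ell\ge1$ and take $L\ge\ell$. Repeat \eqref{diff} with $w$ split at $t=\ell^2$ instead of $t=1$. The short-range part is now $f_\ell(x)/|x|$, where $f_\ell(x)=\operatorname{erfc}(|x|/2\ell)$.

By \eqref{high} and \eqref{pars}, $\sum_k|k|^{-4}S(k)\le C$. Rescaling \eqref{mult} bounds the long-range multiplier by $C(\ell L)^{-1}|k|^{-4}$. So the long-range part contributes at most $C/(\ell L)$.

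The mean of $(\mathbf n\cdot\theta)_+$ over $\theta\in\mathbb S^2$ is $\frac14$ for every unit vector $\mathbf n$. Hence $1-g_\Omega(x)=\frac14|\partial\Omega||x|+o(|x|)$ as $x\to0$. Since $X$ is uniformly separated, $L$ times the short-range contribution is $-\frac14|\partial\Omega|\av{f_\ell}+o(1)$. Finally $|\hat f_\ell(k)|\le C\ell^{-1}|k|^{-4}$, so \eqref{poisson} gives $\av{f_\ell}=-1+O(1/\ell)$. Let $L\to\infty$ and then $\ell\to\infty$.
\end{proof}

\subsection{Fixing the number of marginals}
\begin{proof}[Proof of the second part of Theorem \ref{main}(a)]
Since $R_N\ge R_N^{\mathrm{GC}}$, we only need an upper bound for large $N$. Assume $0\in\Omega$. Put $A=L\Omega$, $\zeta=Y_A-1_A$ and $D=\zeta(\R^d)=\#Y_A-L^d$.

\textbf{Step 1.} \textit{We have $|D|\le K_0L^{d-1}$.} Indeed, $D=\nu(A')$ for a congruent copy $A'$ of $A$. The measure $|\nu|$ is uniformly bounded on unit balls, and
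\[
|1_{A'}-p_1*1_{A'}|\le C\exp(-\operatorname{dist}(\cdot,\partial A')).
\]
So $\nu(A')=\int_{A'}u_1+O(L^{d-1})$. By the heat equation and the divergence theorem,
\[
\Big|\int_{A'}u_1\Big|\le\int_1^\infty\!\!\int_{\partial A'}|\nabla u_t|\,dt\le CL^{d-1}\int_1^\infty t^{-\alpha-1/2}dt.
\]
The last integral is finite because $s<d-1$.

\textbf{Step 2.} \textit{The competitor.} Fix a radial probability density $\beta\in C_c^\infty(\Omega)$, and let $\beta_L=L^{-d}\beta(\cdot/L)$. Fix $K_1>K_0\|\beta\|_\infty$, and choose $L$ so that $L^d+K_1L^{d-1}=N$. The random function
\[
f:=\frac{K_1}L1_A-D\beta_L
\]
is positive on $A$ and has integral $N-\#Y_A$. Given $Y_A$, add that many independent points with density $f/\int f$. The resulting process $P$ has exactly $N$ points. Since $\E D=0$, its intensity is $NL^{-d}1_A$. The conditional mean energy of the added points is at most $I(f)$. Expanding, we get
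\begin{equation}\label{fluid}
\cE(P)\le\cE(Y_A)-2\E[DV]+I(\beta_L)\E D^2,\qquad V:=\int w*\beta_L\,d\zeta.
\end{equation}

\textbf{Step 3.} \textit{The error terms.} Since $(1+L|k|)^{-d}\le(L|k|)^{s-d}$, Lemma \ref{low} and \eqref{high} give
\[
\Sigma:=\sum_k(1+L|k|)^{-d-1}S(k)\le CL^{s-d-1}.
\]
By Parseval's identity in the translation variable,
\[
\E|\hat\zeta(q)|^2=\sum_kS(k)\int|\widehat{1_A}(q-Ok)|^2\,dO.
\]
At $q=0$ this gives $\E D^2\le CL^{2d}\Sigma$. Next, $b=\hat w|\hat\beta_L|$ is radial and $\int b=CL^{-s}$. By \eqref{mL}, $b*m_L(k)\le CL^{d-s}(1+L|k|)^{-d-1}$. The Cauchy-Schwarz inequality yields
\[
\E V^2\le C\Big(\int b\Big)\int b\,\E|\hat\zeta|^2=CL^{d-s}\sum_k(b*m_L)(k)S(k)\le CL^{2d-2s}\Sigma.
\]
As $I(\beta_L)=CL^{-s}$, the last two terms of \eqref{fluid} are at most $CL^{2d-s}\Sigma\le CL^{d-1}$. By \eqref{ub} and scaling,
\[
E_N^{\mathrm{xc}}(1_\Omega)\le eL^{d+s}+CL^{d+s-1}.
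\]
Since $L=N^{1/d}+O(1)$, the proof is complete.
\end{proof}

\section{The Lieb-Oxford constant and the spectral gap}\label{secgap}
\begin{proof}[Proof of Theorem \ref{gap}]
\textbf{Step 1.} Let $P$ be a process with a bounded number of points and with intensity $\rho\in L^p$. Then $\cE(P)\ge-\CLO\int\rho^p$. To see this, complete $P$ to a fixed number of points, as in \cite{LO}, by adding independent uniform points in a large ball. Then apply \eqref{LO} and let the radius tend to infinity.

We use this for the process $P_L$ of Lemma \ref{cut}. Letting $L\to\infty$ and then $\chi\uparrow1_{(0,1)^d}$, we get
\begin{equation}\label{pin}
W(X)-\sum_k\hat w|\hat\pi|^2S\ge-\frac{\CLO}{|\Lambda|}\int_{\R^d/\Lambda}(\pi*X)^p.
\end{equation}

\textbf{Step 2.} Fix $k_1\in(k',k_*)$. Let $\hat f$ be smooth and radial, positive on $\{|k|<k_1/2\}$ and zero elsewhere. Then $\psi=|f|^2/\int|f|^2$ is a Schwartz probability density. Its transform $\hat\psi$ is positive on $\{|k|<k_1\}$ and zero elsewhere.

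Let $0<\delta<1$. Take for $\pi$ the mixture of the uniform measure, with weight $1-\delta$, and the image of $\psi$ on $\R^d/\Lambda$, with weight $\delta$. Then $\pi*X=1+y$, where $y=\delta\,\psi*\nu\ge-\delta$. The function $y$ has mean zero and mean square $\delta^2\sum\hat\psi^2S$. Since $1<p<2$,
\[
(1+y)^p\le1+py+\tfrac12p(p-1)(1-\delta)^{p-2}y^2.
\]
So \eqref{pin} becomes
\[
W(X)+\CLO\ge\delta^2\sum_k\Big(1-(1-\delta)^{p-2}(|k|/k_*)^{d-s}\Big)\hat\psi(k)^2\hat w(k)S(k).
\]
Choose $\delta$ with $(1-\delta)^{p-2}(k_1/k_*)^{d-s}<1$. All terms are then nonnegative, and $\hat\psi$ is bounded away from zero on $\{|k|\le k'\}$. This proves \eqref{gapineq}. The last assertion follows from Corollary \ref{inf}.
\end{proof}

\appendix
\section{Uniform estimates for periodic minimizers}\label{app}
We prove Propositions \ref{stab} and \ref{good} by showing that minimizers stay separated even when close pairs are rewarded. Testing minimality by moving one point, and descending from large to small scales, are familiar ideas for $s\ge d-2$, see \cite{RNS,AS,Lew}. The argument below uses no maximum principle and covers all $0<s<d$. Constants depend only on $s,d$ unless indicated.

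Choose $r_1\le1$ such that $w_0\ge2$ on $\{|x|\le r_1\}$. Call a lattice $\Lambda$ \emph{large} if $n=|\Lambda|\ge2$ is an integer, $G\ge-1$, $|\xi|\le1$, and its nonzero vectors are longer than $2$. Every periodic configuration of density one is invariant under a large lattice, since we may replace $\Lambda$ by $j\Lambda$.

\begin{lemma}\label{key}
Let $\Lambda$ be large and $0<r\le r_1$. Let $X$ minimize $W-\Pi_r$ among $\Lambda$-periodic configurations of density one. Then $|p_1*h|\le C$, $|\nabla u_t|\le Ct^{-\alpha-1/2}$ for $t\ge1$, and distinct points of $X$ are at distance at least $r_2$. The constants $C,r_2>0$ do not depend on $r$ or $\Lambda$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} \textit{Moving one point.} Let $q$ be the indicator of $\{|x|\le r\}$ and $q_\Lambda$ its periodization. Put
\[
U_i=\sum_{j\ne i}(G-q_\Lambda)(x_i-x_j),\qquad h_T=a\int_T^\infty t^{\alpha-1}u_t\,dt.
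\]
Splitting at $t=1$ gives
\begin{equation}\label{Ui}
U_i=\sum_{y\in X\setminus\{x_i\}}(w_0-q)(x_i-y)+h_1(x_i)-\int w_0-w_1(0)-\xi.
\end{equation}
Here $w_0-q\ge w_0/2$ and $\sum_ih_1(x_i)=n\sum_k\hat w_1S\ge0$. Hence $\max_iU_i\ge-C$.

Moving $x_i$ to $y$ cannot decrease $W-\Pi_r$, so $U_i\le h(y)-G(y-x_i)$ for all $y\notin X$. Averaging over $y$ gives $U_i\le0$. Choosing $i$ with $U_i$ maximal bounds $h$ from below. In summary, for a constant $C_0$,
\begin{equation}\label{obst}
H:=h+C_0\ge0,\qquad h_1(x)+\frac12\sum_{y\in X\setminus\{x\}}w_0(x-y)\le C\quad\text{for }x\in X.
\end{equation}

\textbf{Step 2.} \textit{Local averages.} Set $H_T=h_T+C_0$ and
\[
M(\ell):=\sup_z\ell^{-d}\int_{B(z,\ell)}H.
\]
Since $H\ge0$, we have $M(\ell')\le C\max\{1,(\ell/\ell')^d\}M(\ell)$. Since $H$ has mean $C_0$, we have $M(\ell)\le C$ once $\ell$ exceeds the diameter of a cell.

For Schwartz functions $f$,
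\begin{equation}\label{dual}
a\Gamma(\alpha)\int f\,d\nu=\int H\,(-\Delta)^\alpha f.
\end{equation}
Moreover $(1+|x|)^{d+2\alpha}|(-\Delta)^\alpha f(x)|$ is bounded by a Schwartz seminorm of $f$. By scaling, it follows that
\begin{equation}\label{ut}
|\nabla^ju_t|\le C_jt^{-\alpha-j/2}M(\sqrt t),\qquad j\ge0.
\end{equation}
We also have
\begin{equation}\label{HT}
|\nabla^jH_T|\le C_jT^{-j/2}M(\sqrt T),\qquad j\ge0.
\end{equation}
For $j\ge1$, this follows by integrating \eqref{ut}. For $j=0$, combine the case $j=1$ with
\[
p_T*H_T=p_T*H-a\int_0^Tt^{\alpha-1}u_{t+T}\,dt=O(M(\sqrt T)).
\]

\textbf{Step 3.} \textit{A local energy inequality.} Let $\theta\in(0,1)$ be a small constant, to be fixed below. Take $\ell\ge2/\theta$ and $T=\theta^2\ell^2$. Write $M=M(\ell)$, $\eta=\ell^{-2\alpha}M$, and
\[
\mathcal K:=\sup_z\ell^{-d}\int_{1/4}^{T/2}t^{\alpha-1}\int_{B(z,\ell)}u_t^2\,dx\,dt.
\]
Both $M$ and $\mathcal K$ are finite, by periodicity. By \eqref{ut} with $t=\ell^2$,
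\begin{equation}\label{mass}
|\nu|(B(y,2\ell))\le C\ell^d(1+\eta)\qquad\text{for all }y.
\end{equation}
Let $\varphi=\varphi_0((\cdot-z)/\ell)$, where $\varphi_0\in C_c^\infty(B(0,2);[0,1])$ equals one on $B(0,1)$. We have $H=H_1+w_0*\nu$, and $H_1\le C$ on $X$ by \eqref{obst}. Writing Lebesgue measure as $X-\nu$ and using \eqref{mass}, we obtain
\begin{equation}\label{cacc}
\int\varphi H+\int\varphi H_1\,d\nu\le C\ell^d(1+\eta).
\end{equation}
We now bound the second term from below, using $H_1=H_T+a\int_1^Tt^{\alpha-1}u_t\,dt$. By \eqref{dual} with $f=\varphi H_T$, and by \eqref{HT},
\[
\Big|\int\varphi H_T\,d\nu\Big|\le C_\theta\ell^d\eta M.
\]
For $1\le t\le T$, the semigroup property gives
\[
\int\varphi u_t\,d\nu=\int\varphi u_{t/2}^2+\int u_{t/2}(y)\int(\varphi(x)-\varphi(y))p_{t/2}(x-y)\,d\nu(x)\,dy.
\]
Expand $\varphi(x)-\varphi(y)$ about $y$ up to degree $d$.

Consider first a multi-index $\gamma$ with $1\le|\gamma|\le d$. The function $x^\gamma p_{t/2}$ is a combination of derivatives of $p_{t/2}$. It therefore equals $\kappa_\gamma*p_{t/4}$, where $|\kappa_\gamma|\le Ct^{|\gamma|/2}p_t$. Also $|\partial^\gamma\varphi|\le C\ell^{-|\gamma|}1_{B(z,2\ell)}$, and $p_t*1_{B(z,2\ell)}\le C\exp(-|\cdot-z|/\ell)$. By Cauchy-Schwarz, the polynomial terms contribute at most
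\[
C\theta\int\exp(-|y-z|/\ell)\,(u_{t/2}^2+u_{t/4}^2)(y)\,dy.
\]
After integration against $t^{\alpha-1}dt$ over $[1,T]$, this is at most $C\theta\ell^d\mathcal K$.

The Taylor remainder is at most $C(|x-y|/\ell)^{d+1}$, and it vanishes unless $x$ or $y$ lies in $B(z,2\ell)$. By \eqref{ut}, $|u_{t/2}|\le Ct^{-\alpha}(\ell/\sqrt t)^dM$. So by \eqref{mass}, its total contribution is at most
\[
C\ell^d(1+\eta)M\int_1^T\frac{\sqrt t}\ell\,\frac{dt}t\le C\theta\ell^d(1+\eta)M.
\]
Inserting these bounds in \eqref{cacc}, we find
\[
\int\varphi H+a\int_1^Tt^{\alpha-1}\int\varphi u_{t/2}^2\,dx\,dt\le C\ell^d\big(1+\eta+\theta\mathcal K+\theta M\big)+C_\theta\ell^d\eta M.
\]
The left side controls the times $t\ge1/2$ in the definition of $\mathcal K$. For $1/4\le t\le1/2$ we use $0\le u_t+1\le2^{d/2}(u_{2t}+1)$. Taking suprema over $z$ gives
\[
M+\mathcal K\le C\big(1+\eta+\theta(M+\mathcal K)\big)+C_\theta\eta M,
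\]
with $C$ independent of $\theta$. Fix $\theta$ with $C\theta\le\frac12$. Since $\eta\le1+\eta M$, we conclude that
\begin{equation}\label{boot}
M(\ell)\le C_1\big(1+\ell^{-2\alpha}M(\ell)^2\big)\qquad\text{for }\ell\ge2/\theta.
\end{equation}

\textbf{Step 4.} \textit{Descent.} Enlarge $C_1$ so that $M(\ell)\le2C_1$ for all large $\ell$. Choose $\ell_0\ge2/\theta$ with $\ell_0^{2\alpha}\ge4^{d+1}C_1^2$. If $\ell\ge\ell_0$ and $M(2\ell)\le2C_1$, then $M(\ell)\le2^{d+1}C_1$, and \eqref{boot} improves this to $M(\ell)\le2C_1$. By induction $M(\ell_0)\le2C_1$, and so $M(\ell)\le C$ for all $\ell\ge1$.

The bounds on $p_1*h$ and $\nabla u_t$ follow. By \eqref{HT}, $|h_1|\le C$. Then \eqref{obst} gives $w_0(x-y)\le C$ for distinct $x,y\in X$. Since $w_0$ tends to infinity at the origin, this is the claimed separation.
\end{proof}

\begin{proof}[Proof of Propositions \ref{stab} and \ref{good}]
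Fix $0<r<\min(r_1,r_2)$. Let $X$ be periodic of density one, with a large period lattice $\Lambda$. By lower semicontinuity, $W-\Pi_r$ has a $\Lambda$-periodic minimizer $X^*$ of density one. Lemma \ref{key} gives $\Pi_r(X^*)=0$. By Corollary \ref{inf},
\[
W(X)-\Pi_r(X)\ge W(X^*)\ge e,
\]
which is Proposition \ref{stab}. If we choose $X$ with $W(X)\le e+\varepsilon$, then $X^*$ has all the properties required in Proposition \ref{good}.
\end{proof}

\end{document}
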